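\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tv}{\mathrm{dist}_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Unif}{\mathrm{Unif}}
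\DeclareMathOperator*{\E}{\mathbf E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}

\title{Tight Sample Complexity Bounds for\\ Testing Against Bounded Distinguishers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\cF$-identity tester must accept a reference distribution $P$ and reject every distribution under which some $f\in\cF$ changes its mean by more than $\eps$. Bun, Desai and Ferreira Pinto Jr.\ placed the sample complexity of this task between $\sqrt m$ and $m$, where $m$ is the sample size at which the Rademacher complexity of $\cF$ falls to order $\eps$, and asked for a tight characterization. We prove the following.
\begin{enumerate}
\item An \emph{energy}, defined by inner products of single-sample likelihood ratios, determines the sample complexity up to absolute constants in two settings: for all $\cF$, $P$ and $\eps$ when the input has bounded density with respect to $P$, and for arbitrary inputs when $\cF$ is a nondegenerate VC class and $\eps$ is small enough. It also characterizes distribution-specific PAC verification of every class. The reason is general: for any set of alternatives with bounded likelihood ratios, the untruncated second moment lower bound is tight.
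\item For arbitrary classes and inputs, the lower bound $\sqrt m$ improves to $\sqrt{m/\eps}$.
\item Every value between $\sqrt{m/\eps}$ and $m$ occurs among classes that almost surely have the same restrictions to all samples from $P$. So in full generality no parameter computed from such restrictions can narrow the gap further.
\end{enumerate}
\end{abstract}

\section{Introduction}

An identity tester receives samples from an unknown distribution $Q$ and decides whether $Q$ equals a given reference distribution $P$. On a large domain $\cX$, it is too expensive to reject everything that is far from $P$ in total variation. Bun, Desai and Ferreira Pinto Jr.~\cite{BDF26} proposed to demand rejection only when the difference is visible to a family $\cF\subseteq\bits^\cX$ of \emph{distinguishers}. Writing $Pf$ for $\E_{x\sim P}[f(x)]$, their \emph{fooling distance} is
\[
\dist_\cF(P,Q):=\sup_{f\in\cF}|Pf-Qf|.
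\]
We call $Q$ \emph{$\eps$-far} if $\dist_\cF(P,Q)>\eps$.

\begin{definition}[Sample complexity]
Fix $P$ and a set $\cQ$ of distributions. A tester for $\cQ$ with error $\delta$ draws independent samples from $Q$ and satisfies each of the following with probability at least $1-\delta$:
\begin{itemize}
\item \textbf{(Completeness)} It accepts if $Q=P$.
\item \textbf{(Soundness)} It rejects if $Q\in\cQ$.
\end{itemize}
Let $n_\delta(\cQ)$ be the least number of samples of such a tester. The sample complexity $n^*(\cF,P,\eps)$ of \emph{$\cF$-identity testing} is $n_{1/3}$ of the set of all $\eps$-far distributions.
\end{definition}

The known general bounds use the Rademacher complexity $\cR_m(\cF,P)$. By \cite[Theorems 1.3 and 1.4]{BDF26}, for $m$ at least a large constant times $1/\eps^2$,
\begin{equation}\label{eq:bdf}
\cR_m(\cF,P)\le\eps/16\ \Longrightarrow\ n^*=O(m),
\qquad
\cR_m(\cF,P)>4\eps\ \Longrightarrow\ n^*=\Omega(\sqrt m).
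\end{equation}
The first open problem of \cite{BDF26} is to replace this quadratic gap by a tight characterization. As noted there, an answer has to contain the $\ell_{2/3}$-norm bounds for ordinary identity testing \cite{VV17,BCG19} as a special case. Our results fall into three groups.

\begin{enumerate}
\item \textbf{A tight characterization} (Section~\ref{sec:i-energy}). We define an energy threshold that equals the sample complexity up to absolute constants for inputs of bounded density, and for arbitrary inputs when $\cF$ is a nondegenerate VC class and $\eps$ is small.
\item \textbf{Optimal Rademacher bounds} (Section~\ref{sec:i-rad}). For arbitrary classes and inputs we strengthen the lower bound in \eqref{eq:bdf}, and show that no parameter of the same kind gives more.
\item \textbf{PAC verification} (Section~\ref{sec:i-ver}). We characterize the verifier's sample complexity in the distribution-specific setting and improve the lower bound in the testable setting.
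\end{enumerate}

\subsection{A tight characterization by energy}\label{sec:i-energy}

Call $Q$ \emph{$\kappa$-smooth} if it has a density $dQ/dP\le\kappa$, and in that case put $\theta_Q:=dQ/dP-1$.

\begin{definition}[Overlap and energy]\label{def:energy}
The \emph{overlap} of two smooth distributions is $\ip{Q}{Q'}:=P(\theta_Q\theta_{Q'})$. The \emph{energy} and the \emph{energy threshold} of a set $\cQ$ of smooth distributions are
\[
\cE_t(\cQ):=\inf_{\pi}\ \E_{Q,Q'\sim\pi}\ e^{t\ip{Q}{Q'}},
\qquad
N_\delta(\cQ):=\inf\{t\ge0:\cE_t(\cQ)\ge1/\delta\}.
\]
Here $\pi$ ranges over finitely supported priors on $\cQ$, and $Q,Q'$ are independent. We write $N$ for $N_{1/3}$.
\end{definition}

A prior of small energy gives a lower bound for testing. This is Ingster's second moment method \cite{IS03}. Our main theorem is a converse that assumes no convexity, symmetry or product structure.

\begin{theorem}[The second moment method is tight]\label{thm:energy}
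For every $P$, every set $\cQ$ of $\kappa$-smooth distributions and every $\delta\in(0,1/3]$,
\[
\tfrac14N_\delta(\cQ)\ \le\ n_\delta(\cQ)\ \le\ 401\,\kappa\,N_\delta(\cQ).
\]
\end{theorem}

Let $\cQ_\eps$ be the set of $2$-smooth $\eps$-far distributions. Theorem~\ref{thm:energy} shows that $\cF$-identity testing of $2$-smooth inputs takes $\Theta(N_\delta(\cQ_\eps))$ samples, for all $\cF$, $P$, $\eps$ and $\delta$. When $\cF$ contains all Boolean functions, the threshold evaluates to a truncated $\ell_{2/3}$ expression (Claim~\ref{claim:vv}). For VC classes and small $\eps$, the promise on the input can be dropped.

\begin{theorem}[Arbitrary inputs]\label{thm:vc}
Let $\cF$ have finite VC dimension, and suppose $0<Pf<1$ for some $f\in\cF$. There is $\eps_0=\eps_0(\cF,P)>0$ such that, for all $\eps<\eps_0$,
\[
n^*(\cF,P,\eps)=\Theta\big(N(\cQ_\eps)\big),
\]
where the implied constants are absolute.
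\end{theorem}

The difficulty in Theorem~\ref{thm:energy} is that a large second moment may come from rare events, which are useless to a tester. We take a prior of nearly minimal energy and square its likelihood ratio, after shrinking the perturbations $\theta_Q$. We then strengthen the interaction between the two copies of the prior in this square. The resulting statistic has a controlled mean under $P$, and its \emph{reciprocal} has a small mean under every alternative. Two uses of Markov's inequality finish the proof.

\subsection{Optimal Rademacher bounds}\label{sec:i-rad}

The next result places no restriction on the class or the input.

\begin{theorem}[Improved Rademacher lower bound]\label{thm:lower}
There is an absolute constant $C$ such that, if $m\ge1/\eps^2$ and $\cR_m(\cF,P)>C\eps$, then $n^*(\cF,P,\eps)=\Omega(\sqrt{m/\eps})$.
\end{theorem}

This gains a factor $1/\sqrt\eps$ over \eqref{eq:bdf}, at the price of a larger constant than $4$ in the hypothesis. To build hard instances, we condition an exchangeable sequence on a prefix, so that its next terms are nearly independent, and then apply a channel that moves their common marginal back to $P$. One use of this device bounds the packing numbers of $\cF$ at scales above $\eps$. A second use controls the sets of measure $O(\eps)$ left over by chaining.

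Theorem~\ref{thm:lower} is optimal in a strong sense. The \emph{trace} of $\cF$ on a sequence $(x_i)$ is the set of patterns $\{(f(x_i))_i:f\in\cF\}$.

\begin{theorem}[The remaining gap is unavoidable]\label{thm:gap}
For every integer $k\ge1$ there are a distribution $P$ and families $\cF_r$, for integers $\sqrt k\le r\le k$, with the following properties.
\begin{enumerate}
\item The families have the same VC dimension and the same image in $L^1(P)$. Almost surely, they have the same trace on an infinite sample from $P$.
\item For all $m$, $\ \min\{1,2k/m\}\le\cR_m(\cF_r,P)\le2k/m+m^{-1/2}$.
\item For all $\eps\le1/2$, $\ n^*(\cF_r,P,\eps)=\Theta(r/\eps)$.
\end{enumerate}
\end{theorem}

Given small $\eps$ and $m\ge1/\eps^2$, take $k=\lceil C\eps m\rceil$. Then $C\eps<\cR_m=O(\eps)$, while $r/\eps$ runs from order $\sqrt{m/\eps}$ to order $m$. In particular, no tight characterization that covers all instances can depend only on the data in item~1. This rules out Rademacher and Gaussian complexities, their localized versions, covering numbers in $L^p(P)$, and the energy of $\cQ_\eps$.

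\subsection{PAC verification}\label{sec:i-ver}

For a distribution $D$ on $\cX\times\bits$, let $\err(f,D):=\Pr_D[f(x)\ne y]$ and $\opt(\cF,D):=\inf_{f\in\cF}\err(f,D)$. Call $h\in\cF$ \emph{$\eps$-optimal} if $\err(h,D)\le\opt(\cF,D)+\eps$. In PAC verification \cite{GRSY21}, a verifier with samples from $D$ interacts with a prover and then rejects or outputs some $h\in\cF$. With the honest prover it must output an $\eps$-optimal $h$. With any prover it must reject or output an $\eps$-optimal $h$. Each guarantee must hold with probability $0.9$. As in \cite{BDF26}, the honest prover knows $D$, and we count only the verifier's samples.

In \emph{distribution-specific} verification, $D$ is promised to have marginal $P$ on $\cX$. In \emph{testable} verification, the second guarantee must hold without this promise.

Let $\tilde P:=P\times\Unif(\bits)$, and let $\cV_\eps$ be the set of $D$ with marginal $P$ and $\opt(\cF,D)<1/2-\eps$. Its members are automatically $2$-smooth with respect to $\tilde P$, and we compute $N(\cV_\eps)$ with reference $\tilde P$.

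\begin{theorem}[Sample complexity of verification]\label{thm:ver}
Let $\cF$ be closed under complement, let $P$ be arbitrary, and let $\eps\le1/8$.
\begin{enumerate}
\item Distribution-specific verification needs $\Omega(N(\cV_{2\eps}))$ samples, and $O(N(\cV_{\eps/6}))$ samples suffice.
\item If $m\ge1/\eps^2$ and $\cR_m(\cF,P)>4C\eps$, then testable verification needs $\Omega(\sqrt{m/\eps})$ samples.
\end{enumerate}
\end{theorem}

The previous bound for item~2 was $\Omega(\sqrt m)$, for $m=\Omega(1/\eps^4)$ \cite[Theorem 1.11]{BDF26}.

\subsection{Discussion}

\paragraph*{Second moments and their converses.}
Exponential moments of overlaps are a standard source of lower bounds for detection \cite{IS03,ABDL10}. Abdalla, Paouris and Vershynin \cite{APV26} recently bounded the Gaussian detection radius of a general set from below by a correlation functional, leaving a converse open. Corollary~\ref{cor:gauss} gives a two-sided bound on that radius in terms of energy. Nagda and Wein \cite{NW26} turn a statistic with a large mean relative to its null $L^2$ norm into a test, in Gaussian models satisfying two additional hypotheses. Proving a second moment bound sharp by way of capacity is an idea from probabilistic potential theory \cite{Lyo92,BPP95}. Our statistic resembles the coupled replicas of Guerra and Toninelli \cite{GT02}.

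\paragraph*{Tools in the lower bound.}
Lemma~\ref{lem:pin} is a version of the known pinning lemma \cite{Mon08,RT12}, as used for finite de Finetti theorems \cite{BH13,BGK23}. The planting computation in Lemma~\ref{lem:small} is in the spirit of the second moment proof of the spread lemma \cite{MNSZ22}. The reductions in Section~\ref{sec:ver} adapt those of \cite{BDF26}. Fooling distance has since been used in \cite{CFHS26,Sta26}, and the latter applies \eqref{eq:bdf} to learning with distribution shift.

\paragraph*{Future work.}
We do not obtain a formula for arbitrary inputs at every $\eps$. By Theorem~\ref{thm:gap}, such a formula would have to depend on the structure of $\cF$ on $P$-null sets. Our proof of Theorem~\ref{thm:vc} gives no useful estimate of $\eps_0$, and we do not know whether $\eps_0$ can be inverse polynomial in the VC dimension when $\cF$ contains a balanced function. Our testers are not computationally efficient in general.

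\paragraph*{Organization.}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:energy} proves Theorems~\ref{thm:energy} and~\ref{thm:vc}, Section~\ref{sec:rad} proves Theorems~\ref{thm:lower} and~\ref{thm:gap}, and Section~\ref{sec:ver} proves Theorem~\ref{thm:ver}.

\section{Preliminaries}\label{sec:prelim}

We assume that $\cF$ is nonempty and closed under complement; adding complements changes neither $\dist_\cF$ nor $\cR_m$. On uncountable domains we make the usual measurability assumption that $\cX$ is standard Borel and $\cF$ is image admissible Suslin. Constants in asymptotic notation are absolute, and $\KL$ uses natural logarithms.

\subsection{Empirical processes}

Let $x_1,\dots,x_m$ be independent samples from $P$ with empirical distribution $\hat P_m$, and let $\sigma_i$ be independent uniform signs. Define
\[
\cR_m(\cF,P):=\E\sup_{f\in\cF}\Big|\frac1m\sum_{i=1}^m\sigma_i(2f(x_i)-1)\Big|,
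\qquad
\Delta_m(\cH):=\E\sup_{h\in\cH}|\hat P_mh-Ph|.
\]

\begin{fact}[See {\cite[Chapters 2.2--2.6]{VW96}}]\label{fact:emp}\leavevmode
\begin{enumerate}
\item (Desymmetrization) $\cR_m(\cF,P)\le4\Delta_m(\cF)+m^{-1/2}$.
\item (Bernstein's maximal inequality) If $\cH$ is finite and $|h|\le1$, $Ph^2\le\eta$ for all $h\in\cH$, then $\Delta_m(\cH)=O(\sqrt{\eta\Lambda/m}+\Lambda/m)$, where $\Lambda=\ln(2|\cH|)$.
\item (VC classes) If $\cF$ has finite VC dimension, then it is totally bounded in $L^1(P)$, and $\Delta_m(\{|f-g|:f,g\in\cF\})\to0$. Moreover, the classes $\cH_\gamma:=\{f-g:f,g\in\cF,\ P|f-g|\le\gamma\}$ satisfy
$\lim_{\gamma\to0}\limsup_{m\to\infty}\sqrt m\,\Delta_m(\cH_\gamma)=0$.
\end{enumerate}
\end{fact}

\subsection{Energy}

If $Q,Q'$ are $\kappa$-smooth, then $P\theta_Q=0$ and $\ip{Q}{Q'}=Q\theta_{Q'}$, and both $|\theta_Q|$ and $|\ip{Q}{Q'}|$ are at most $\kappa$. For any prior, the random overlap $u=\ip{Q}{Q'}$ has nonnegative moments:
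\begin{equation}\label{eq:pos}
\E u^j=\big\|\E\theta_Q^{\otimes j}\big\|_{L^2(P^j)}^2\ge0.
\end{equation}
Hence $\cE_t$ is nondecreasing in $t$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\cE_{st}(\cQ)\ge\cE_t(\cQ)^s\qquad(s\ge1).
\end{equation}

\section{Sample Complexity via Energy}\label{sec:energy}

\subsection{Smooth inputs}

The tester is built from two lemmas. The first is the key step, and it holds for every input distribution $Q$.

\begin{lemma}[Reciprocal moment bound]\label{lem:key}
Let $\pi$ be a finitely supported distribution on functions $\phi:\cX\to[-\frac1{10},\frac1{10}]$, and define
\[
S(x_1,\dots,x_n):=\E_{\phi,\phi'\sim\pi}\ \prod_{i=1}^n\big(1+\phi(x_i)+\phi'(x_i)+10\,\phi(x_i)\phi'(x_i)\big).
\]
Then $S>0$, and every distribution $Q$ satisfies
\[
\E_{Q^n}[1/S]\le\Big(\E_{\phi\sim\pi}(1+Q\phi)^n\Big)^{-2}.
\]
\end{lemma}

The second is the classical variational property of an equilibrium measure.

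\begin{lemma}[Near-equilibrium prior]\label{lem:eq}
Let $K$ be a bounded positive semidefinite kernel on a nonempty set $\cQ$, and suppose $E:=\inf_\pi\E_{Q,Q'\sim\pi}K(Q,Q')>0$. Then some finitely supported $\pi$ satisfies
\[
\E_{Q,Q'\sim\pi}K(Q,Q')\le2E
\qquad\text{and}\qquad
\E_{Q'\sim\pi}K(Q,Q')\ge E/2\quad\text{for all }Q\in\cQ.
\]
\end{lemma}

We first deduce the main theorem from the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
We may assume that $\cQ$ is nonempty. Write $N_\delta=N_\delta(\cQ)$.

\textbf{Lower bound.} Let $\psi:\cX^n\to[0,1]$ be the rejection probability of a tester with error $\delta$. For any prior, let $Z=\E_Q\prod_i(1+\theta_Q(x_i))$. By Cauchy--Schwarz,
\[
(1-\delta)^2\le\big(\E_{P^n}[Z\psi]\big)^2\le\delta\E_{P^n}[Z^2]=\delta\E(1+u)^n\le\delta\E e^{nu}.
\]
So $\cE_n\ge4/(9\delta)\ge\delta^{-1/4}$, using $\delta\le1/3$. By \eqref{eq:jensen}, $N_\delta\le4n$.

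\textbf{Choice of prior.} Suppose $N_\delta<\infty$. Since $u\le\kappa$, we have $\kappa N_\delta\ge\ln(1/\delta)\ge1$. Set
\[
s:=8N_\delta,\qquad\lambda:=\frac1{10\kappa},\qquad n:=\lceil5s/\lambda\rceil\le401\kappa N_\delta.
\]
By \eqref{eq:jensen}, $\cE_s\ge\delta^{-4}$. For any prior, $\E(1+\lambda u)^j$ is at most $2^j$, and it is nondecreasing in $j$ by \eqref{eq:pos}. So for an independent Poisson variable $J$ of mean $s/\lambda$,
\[
\E e^{su}=\E(1+\lambda u)^J\le\E(1+\lambda u)^n+2^{-n}\E4^J\le\E(1+\lambda u)^n+1,
\]
because $\E4^J=e^{3s/\lambda}\le2^n$. Hence the positive semidefinite kernel $K(Q,Q')=(1+\lambda\ip{Q}{Q'})^n$ has $E\ge\delta^{-4}-1\ge8/\delta^2$. Let $\pi$ be the prior from Lemma~\ref{lem:eq}.

\textbf{Algorithm.} Form the statistic $S$ of Lemma~\ref{lem:key} with $\phi=\lambda\theta_{Q'}$, $Q'\sim\pi$. \textbf{Reject} if $S>2E/\delta$, and otherwise \textbf{accept}.

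\textbf{Completeness.} Using $P\phi=0$, then $10\lambda^2\le\lambda$ and \eqref{eq:pos}, we get
\[
\E_{P^n}S=\E(1+10\lambda^2u)^n\le\E(1+\lambda u)^n\le2E.
\]
By Markov's inequality the tester rejects with probability at most $\delta$.

\textbf{Soundness.} For $Q\in\cQ$ we have $\E_\phi(1+Q\phi)^n=\E_{Q'\sim\pi}K(Q,Q')\ge E/2$. Lemma~\ref{lem:key} gives $\E_{Q^n}[1/S]\le4/E^2$. By Markov's inequality the tester accepts with probability at most $(2E/\delta)(4/E^2)\le\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We start with a one-step inequality. Let $a\ne0$ be a vector in a Euclidean space, and let $b$ be a random vector with $\|b\|\le\|a\|/10$. We claim that
\begin{equation}\label{eq:step}
\E\frac1{\|a+b\|^2+9\|b\|^2}\le\frac1{\|a+\E b\|^2}.
\end{equation}
Scale so that $\|a\|=1$. The denominator on the left is $1+y$, where $y=2\ip ab+10\|b\|^2$ lies between $-2\|b\|$ and $3\|b\|$. Thus $y^2/(1+y)$ is at most $9\|b\|^2$ if $y\ge0$, and at most $5\|b\|^2$ if $y<0$. Therefore
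\[
\frac1{1+y}=1-y+\frac{y^2}{1+y}\le1-2\ip ab-\|b\|^2=2-\|a+b\|^2.
\]
The right side has mean at most $2-\|a+\E b\|^2$. Since $2-z\le1/z$ for $z>0$, this proves \eqref{eq:step}.

Now put $v_\phi(x):=(1+\phi(x),\,3\phi(x))\in\mathbb R^2$. The $i$th factor in the definition of $S$ equals $\ip{v_\phi(x_i)}{v_{\phi'}(x_i)}$, and it is at least $0.7$. For $0\le i\le n$ define
\[
S_i:=\Big\|\sum_\phi\pi(\phi)\,(1+Q\phi)^{n-i}\,v_\phi(x_1)\otimes\dots\otimes v_\phi(x_i)\Big\|^2.
\]
Then $S_n=S$ and $S_0=(\E_\phi(1+Q\phi)^n)^2$. Fix $i\ge1$ and $x_1,\dots,x_{i-1}$, and let
\[
w_\phi:=\pi(\phi)(1+Q\phi)^{n-i}\bigotimes_{l<i}v_\phi(x_l),\qquad
a:=\sum_\phi w_\phi,\qquad
b:=\sum_\phi\phi(x_i)\,w_\phi.
\]
All inner products $\ip{w_\phi}{w_{\phi'}}$ are positive. So $a\ne0$, and $\|b\|^2\le\|a\|^2/100$ for every value of $x_i$. Also
\[
S_i=\|a+b\|^2+9\|b\|^2,\qquad S_{i-1}=\big\|a+\E_{x_i\sim Q}b\big\|^2.
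\]
By \eqref{eq:step}, $\E[1/S_i\mid x_1,\dots,x_{i-1}]\le1/S_{i-1}$. Iterating gives $\E[1/S_n]\le1/S_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
Write $K(Q,Q')=\ip{z_Q}{z_{Q'}}$ for a bounded family of vectors in a Hilbert space. Let $z$ be the point of least norm in their closed convex hull. Then $\|z\|^2=E$, and $\ip z{z_Q-z}\ge0$ for all $Q$. Any finite convex combination of the $z_Q$ that is close enough to $z$ gives the required prior.
\end{proof}

\begin{remark}
The factor $\kappa$ in Theorem~\ref{thm:energy} is necessary. Let $\kappa\ge2$, $p\le\kappa^{-2}$, $P=\mathrm{Bern}(p)$ and $\cQ=\{\mathrm{Bern}(\kappa p)\}$. Then $N(\cQ)=\Theta(1/(\kappa^2p))$, but $\Omega(1/(\kappa p))$ samples are needed to see a $1$.
\end{remark}

\subsection{Arbitrary inputs for VC classes}

The idea is to average each distinguisher over a finite partition. Smoothness of the input on the cells can be tested directly, and the residual functions have small enough fluctuations to be estimated empirically.

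\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Write $N=N(\cQ_\eps)$. Theorem~\ref{thm:energy} gives $n^*\ge N/4$, so we need only an upper bound when $N<\infty$. Fix $f^*\in\cF$ with $v:=\Var_P(f^*)>0$. For $\eps\le v/2$, the distribution with $\theta_Q=2\eps(f^*-Pf^*)/v$ lies in $\cQ_\eps$ and has $\ip QQ=4\eps^2/v$. Hence $N\ge v/(4\eps^2)$. Let $n:=\lceil10^5N\rceil$. Then $\sqrt{v/n}\le\eps/100$, and $n\to\infty$ as $\eps\to0$.

By Fact~\ref{fact:emp}, we can fix $\gamma\le v$ such that $\Delta_n(\cH_\gamma)\le\sqrt{v/n}$ for all large $n$, and fix a finite $\gamma$-net of $\cF$ in $L^1(P)$. Take the finite partition generated by the net, and merge its $P$-null cells into a cell of positive mass. None of these choices depends on $\eps$. Let $\bar f$ denote the $P$-average of a function $f$ on each cell, and put $r_f:=f-\bar f$. Outside a fixed $P$-null set, each $r_f$ with $f\in\cF$ equals $h-\bar h$, where $h\in\cH_\gamma$ is $f$ minus its net point.

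Let $\cQ':=\{(P+Q)/2:Q\in\cQ_\eps\}$. By \eqref{eq:jensen}, $N_{0.1}(\cQ')=4N_{0.1}(\cQ_\eps)\le12N$. So Theorem~\ref{thm:energy} gives a tester for $\cQ'$ with error $0.1$ and at most $n$ samples.

\textbf{Algorithm.} Draw $n$ samples, with empirical distribution $\hat Q$. \textbf{Reject} if any of the following occurs, and otherwise \textbf{accept}.
\begin{enumerate}
\item Some cell $B$ has $|\hat Q(B)/P(B)-1|>1/4$.
\item Some $f\in\cF$ has $\hat Q|r_f|>3v$.
\item Some $f\in\cF$ has $|\hat Qr_f|>\eps/4$.
\item The tester for $\cQ'$ rejects after each sample is replaced by a fresh $P$-sample from the same cell.
\end{enumerate}

\textbf{Completeness.} Averaging a class over the cells does not increase $\Delta_n$: condition on the cells of the sample points and apply Jensen's inequality. Step~1 rejects with probability $o(1)$ as $\eps\to0$. The same holds for step~2 by Fact~\ref{fact:emp}, because $|r_f|\le|h|+\overline{|h|}$ and this function has mean at most $2v$. For step~3, $Pr_f=0$ gives $\E\sup_f|\hat Qr_f|\le2\Delta_n(\cH_\gamma)\le\eps/50$, so it rejects with probability at most $0.08$. Step~4 rejects with probability at most $0.1$.

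\textbf{Soundness.} Suppose $|Qf-Pf|>\eps$ for some $f\in\cF$. If some cell has $|Q(B)/P(B)-1|>1/2$, or if $Q|r_f|>4v$, then by Hoeffding's inequality step~1 or~2 rejects with probability $1-o(1)$, uniformly in $Q$. Suppose neither holds, so that $\Var_Q(r_f)\le4v$.

If $|Qr_f|\ge\eps/2$, then by Chebyshev's inequality step~3 rejects except with probability $64v/(n\eps^2)<0.01$. Otherwise, consider the distribution $\bar Q$ of the replaced samples. Its density lies in $[1/2,3/2]$, and $|\bar Qf-Pf|=|Q\bar f-Pf|>\eps/2$. Thus $2\bar Q-P\in\cQ_\eps$, so $\bar Q\in\cQ'$ and step~4 rejects with probability at least $0.9$.
\end{proof}

\subsection{Two special cases}

We first check that energy recovers the $\ell_{2/3}$ norm. Let $\cF$ consist of all Boolean functions on a finite domain, let $P$ have masses $p_1\ge p_2\ge\dots>0$, and define
\[
\rho(t):=\max\Big\{\sum_{x\ge2}p_xa_x\ :\ 0\le a_x\le1,\ \sum_{x\ge2}p_x^2a_x^4\le t^{-2}\Big\}.
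\]
Without the cap $a_x\le1$, H\"older's inequality would give $\rho(t)^2=\|(p_x)_{x\ge2}\|_{2/3}/t$. The cap limits the contribution of the lightest atoms, as the truncation in \cite{VV17} does.

\begin{claim}\label{claim:vv}
If $\rho(t/2)\le\eps$, then $N(\cQ_\eps)\le t$. If $\rho(2t)>2\eps$, then $N(\cQ_\eps)\ge t$.
\end{claim}
\begin{proof}
Suppose a prior on $\cQ_\eps$ has $\E e^{tu}<3$, and put $a_x:=(\E\theta_Q(x)^2)^{1/2}\le1$. By \eqref{eq:pos}, $\sum_xp_x^2a_x^4\le\E u^2<4/t^2$. Also $\sum_{x\ge2}p_xa_x\ge\E\sum_{x\ge2}p_x|\theta_Q(x)|\ge\E\tv(P,Q)>\eps$. Hence $\rho(t/2)>\eps$, which proves the first statement.

For the second, let $a$ attain $\rho(2t)$. Either the even or the odd $x\ge2$ contribute more than $\eps$ to the objective. For each $x$ of that parity, move mass $p_xa_x$ between $x-1$ and $x$ in an independent random direction. This defines a prior on $\cQ_\eps$ with $\E e^{tu}\le\prod_{x\ge2}\cosh(2tp_xa_x^2)\le e^{1/2}<3$.
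\end{proof}

The method also covers Gaussian shifts, although their likelihood ratios are unbounded. For $T\subset\mathbb R^d$, define $\cE_t(T)$ and $N_\delta(T)$ as in Definition~\ref{def:energy}, using the Euclidean inner product.

\begin{corollary}[Gaussian detection]\label{cor:gauss}
Let $T\subset\mathbb R^d$ be bounded and nonempty, and let $\delta\le1/3$. Let $t^*$ be the infimum of the $t$ for which one sample suffices to test $\mathsf N(0,I)$ against $\{\mathsf N(\sqrt t\,\theta,I):\theta\in T\}$ with error $\delta$. Then $N_\delta(T)/4\le t^*\le40N_\delta(T)$.
\end{corollary}
\begin{proof}
The lower bound is proved as in Theorem~\ref{thm:energy}, now with $\E Z^2=\E e^{t\ip\theta{\theta'}}$. For $t>40N_\delta(T)$, the kernel $e^{t\ip\theta{\theta'}/10}$ has $E\ge\delta^{-4}\ge8/\delta^2$. Take $\pi$ from Lemma~\ref{lem:eq}, let $a,a'$ be independent copies of $\sqrt t\,\theta'/10$ with $\theta'\sim\pi$, and set
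\[
G(y):=\E_{a,a'}\exp\big(\ip{a+a'}y-\|a+a'\|^2/2+10\ip a{a'}\big).
\]
Under $\mathsf N(0,I)$ we have $\E G=\E e^{10\ip a{a'}}\le2E$. Now fix $\theta\in T$. For large $n$, apply Lemma~\ref{lem:key} on $\{\pm1\}^d$, with $\phi(x)=\ip ax/\sqrt n$ and with $Q$ the product distribution of mean $\sqrt{t/n}\,\theta$. Expand the logarithm of each product in $S$ to second order. The central limit theorem and the law of large numbers show that $S$ converges in distribution to $G(Y)$, where $Y\sim\mathsf N(\sqrt t\,\theta,I)$. Fatou's lemma gives $\E[1/G(Y)]\le(\E_ae^{\sqrt t\ip a\theta})^{-2}\le4/E^2$. As before, rejecting when $G>2E/\delta$ has error at most $\delta$.
\end{proof}

\section{Optimal Rademacher Bounds}\label{sec:rad}

\subsection{The lower bound}

Throughout this subsection, suppose that some tester for the set of all $\eps$-far distributions uses $n\ge1$ samples and has error $0.01$. By majority vote we may take $n=O(n^*)$. If a random distribution $Q$ is $\eps$-far with probability at least $0.1$, the tester rejects a sample from $\E Q^n$ with probability at least $0.099$. Hence any such $Q$ satisfies
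\begin{equation}\label{eq:lecam}
\tv(\E Q^n,P^n)>0.08.
\end{equation}

\begin{lemma}[Pinning]\label{lem:pin}
Let $Y_1,\dots,Y_{\ell+1}$ be exchangeable, with bounded density with respect to $P^{\ell+1}$. Let $\mu_j$ be the law of $Y_{j+1}$ given $Y_{\le j}$, and let $a_j:=\E\KL(\mu_j\|P)$. Then $a_0\le\dots\le a_\ell$. If $n\le\ell$, there is $j\le\ell-n$ such that the law $\nu_j$ of $(Y_{j+1},\dots,Y_{j+n})$ given $Y_{\le j}$ satisfies
\[
\E\tv(\nu_j,\mu_j^n)\le n\sqrt{a_\ell/\ell}.
\]
\end{lemma}
\begin{proof}
Exchangeability gives $\mu_j=\E[\mu_{j+1}\mid Y_{\le j}]$, so $a_j\le a_{j+1}$ by convexity. Every marginal of $\nu_j$ is $\mu_j$, so the chain rule gives
\[
\E\KL(\nu_j\|\mu_j^n)=\sum_{i=0}^{n-1}(a_{j+i}-a_j)\le n(a_{j+n}-a_j).
\]
There are $\lfloor\ell/n\rfloor\ge\ell/(2n)$ multiples $j$ of $n$ in $[0,\ell-n]$, and one of them has $a_{j+n}-a_j\le2na_\ell/\ell$. Apply Pinsker's and Jensen's inequalities.
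\end{proof}

Our first application bounds local packings of $\cF^\circ:=\{f\in\cF:Pf\le1/2\}$.

\begin{lemma}[Local packings]\label{lem:pack}
Let $\eta\ge32\eps$, and let $f_0,\dots,f_M\in\cF^\circ$ satisfy $P|f_i-f_0|\le2\eta$ for all $i$ and $P|f_i-f_{i'}|>\eta$ for $1\le i<i'\le M$. Then $\ln M=O((n\eps^2/\eta)^2)$.
\end{lemma}
\begin{proof}
Assume $M\ge2$. Put $s:=16\eps/\eta\le1/2$ and $h_i:=f_i-f_0$, and let $R_i$ have density $1+s(h_i-Ph_i)\in[0,2]$. Then
\[
\KL(R_i\|P)\le s^2Ph_i^2\le\alpha:=512\eps^2/\eta.
\]
For distinct $i,i'\ge1$, the function $h=f_i-f_{i'}$ has $|Ph|\le\min\{1/2,P|h|\}$, so $\Var_P(h)\ge P|h|/2$. Hence $R_ih-R_{i'}h=s\Var_P(h)>8\eps$, and so $\dist_\cF(R_i,R_{i'})>4\eps$.

Draw $I$ uniformly from $[M]$, and then $Y_1,Y_2,\dots$ independently from $R_I$. Let $\ell:=\lfloor\ln M/(4\alpha)\rfloor$, and suppose for a contradiction that $\ell\ge\max\{n,200n^2\alpha\}$. Convexity gives $a_\ell\le\alpha$. So Lemma~\ref{lem:pin} provides $j\le\ell$ with $\E\tv(\nu_j,\mu^n)<0.08$, where $\mu=\mu_j$ and $\nu_j=\E[R_I^n\mid Y_{\le j}]$.

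Since $\mu\le2P$, the measure $2P-\mu$ is a probability distribution. Consider the channel that keeps a sample with probability $1/2$ and otherwise replaces it by a sample from $2P-\mu$. It depends only on $Y_{\le j}$, maps $\mu$ to $P$, and maps $R_I$ to
\[
Q:=P+(R_I-\mu)/2.
\]
By data processing and convexity, $\tv(\E Q^n,P^n)<0.08$.

The mutual information between $I$ and $Y_{\le j}$ is at most $j\alpha\le\frac14\ln M$. By Fano's inequality, guessing $I$ with probability at least $0.9$ requires information at least $0.9\ln M-0.33>\frac14\ln M$. At most one $R_i$ lies within fooling distance $2\eps$ of $\mu$, so $R_I$ does so with probability less than $0.9$. Thus $Q$ is $\eps$-far with probability at least $0.1$, contradicting \eqref{eq:lecam}.

It follows that $\ln M\le4\alpha(\ell+1)\le8n\alpha+800(n\alpha)^2$. Since $M\ge2$, this forces $n\alpha=\Omega(1)$, and hence $\ln M=O((n\alpha)^2)$.
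\end{proof}

The second application handles scales below $\eps$. Call a $k$-tuple of points \emph{exceptional} if there are $f,g\in\cF$ with $P|f-g|\le64\eps$ such that $f-g=1$ at every point of the tuple. Let $L:=600e^9$.

\begin{lemma}[Small sets]\label{lem:small}
Suppose $L\eps m\le k\le m/4$ and $n\sqrt k\le m/100$. Then a sample from $P^m$ contains an exceptional $k$-tuple, at distinct indices, with probability at most $2^{-k}$.
\end{lemma}
\begin{proof}
Suppose this probability is $\beta>2^{-k}$. We construct a random $Q$ that violates \eqref{eq:lecam}.

\textbf{Planting.} Condition a sample from $P^m$ on containing an exceptional $k$-tuple. Let $T$ be the lexicographically first one, in uniformly random order. Let $u_i$ be the density of $(T_1,\dots,T_i)$ with respect to $P^i$. Every ordered $i$-tuple from $T$ is an ordered $i$-tuple from the sample. Counting those that fall in a given set shows that
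\[
u_i\le\beta^{-1}\binom mi\Big/\binom ki.
\]
Define $Y\in\cX^m$ by placing $T$ at a uniformly random $k$-set $A\subseteq[m]$ of positions and filling the other positions with fresh samples from $P$. Then $Y$ is exchangeable, with density $Z(y)=\E_Au_k(y_A)$. For an independent copy $A'$ of $A$, a union bound gives $\Pr[|A\cap A'|=i]\le\binom ki^2/\binom mi$. Therefore
\[
\E_{P^m}Z^2=\sum_{i=0}^k\Pr[|A\cap A'|=i]\int u_i^2\,dP^i\le\beta^{-1}\sum_{i=0}^k\binom ki\le4^k.
\]
So the law of $Y$ has divergence at most $\ln4^k\le2k$ from $P^m$. By the chain rule this divergence is $a_0+\dots+a_{m-1}$, so $a_\ell\le4k/m$ for $\ell:=\lfloor m/2\rfloor\ge m/4$. Lemma~\ref{lem:pin} gives $j\le m/2$ such that $\mu=\mu_j$ satisfies
\begin{equation}\label{eq:pinned}
\E\tv(\nu_j,\mu^n)\le4n\sqrt k/m\le0.04,
\qquad
\E\KL(\mu\|P)\le4k/m.
\end{equation}

\textbf{Passing to independent samples.} Let $m':=m-j\ge m/2$. Let $T'$ be the multiset of planted points at positions after $j$, let $k':=|T'|$, and put
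\[
R:=\frac1{m'}\sum_{x\in T'}\delta_x+\Big(1-\frac{k'}{m'}\Big)P,
\]
where $\delta_x$ is the point mass at $x$. Given $Y_{\le j}$ and $T'$, the remaining terms of $Y$ are draws without replacement from an urn of $m'$ balls. Of these, $k'$ are marked with the points of $T'$, and each blank ball yields a fresh sample from $P$. Drawing with replacement would give independent samples from $R$. In particular, $\mu=\E[R\mid Y_{\le j}]$.

Couple the two ways of drawing as follows. At each step pick a uniform ball, and if the process without replacement has already used it, let that process substitute a uniform unused ball. The outputs can be made equal unless a substitution involves a marked ball. At step $i$ this has probability at most $2(i-1)k'/m'^2$, for a total of at most $4n^2k/m^2<0.01$. With \eqref{eq:pinned}, this gives
\begin{equation}\label{eq:iid}
\E\tv\big(\E[R^n\mid Y_{\le j}],\ \mu^n\big)\le0.05.
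\end{equation}

\textbf{Moving the marginal back to $P$.} Since $k'/m'\le1/2$, the density $w=d\mu/dP$ has a version that is everywhere finite and at least $1/2$. Consider the channel that keeps $x$ with probability $\tau(x):=1/(2w(x))$ and otherwise outputs a fresh sample from $P$. It depends only on $Y_{\le j}$ and maps $\mu$ to $P$. Let $Q$ be the image of $R$. By \eqref{eq:iid}, $\tv(\E Q^n,P^n)\le0.05$.

\textbf{The result is often far.} We have $Q=\frac1{m'}\sum_{x\in T'}\tau(x)\delta_x+Q_0$, where $Q_0$ has density $(1-k'/m')\tau+(1-R\tau)\in[0,2]$. If $f,g$ witness that $T$ is exceptional, then $|(Q_0-P)(f-g)|\le P|f-g|$, so
\begin{equation}\label{eq:far}
(Q-P)(f-g)\ge\frac1{m'}\sum_{x\in T'}\tau(x)-64\eps.
\end{equation}
Let $B:=\{w>e^9\}$. The function $w\ln w-w+1$ is nonnegative, and it is at least $8w$ on $B$. So \eqref{eq:pinned} gives $\E R(B)=\E\mu(B)\le k/(2m)$. Let $V$ be the number of points of $T'$ outside $B$, divided by $m'$. Since $\E[k'/m']=k/m$, we get $\E V\ge k/(2m)$. Also $V\le2k/m$ always, so $V\ge k/(4m)$ with probability at least $1/8$.

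On that event, the first term on the right of \eqref{eq:far} is at least $k/(8e^9m)\ge75\eps$. Then $(Q-P)(f-g)>2\eps$, so $Q$ is $\eps$-far. This contradicts \eqref{eq:lecam}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $C\ge8L$. Since $\cR_m\le1$, the hypothesis gives $\eps<1/(8L)$. Suppose $n\le c\sqrt{m/\eps}$ with $c:=1/(100\sqrt{2L})$. We show that $\cR_m(\cF,P)=O(\eps)$ with a constant independent of $C$, which is a contradiction for large $C$.

Let $\eta_i:=2^{-i}$, and choose $J$ with $32\eps\le\eta_J<64\eps$. For $0\le i\le J$, let $\cN_i$ be a maximal subset of $\cF^\circ$ with pairwise $L^1(P)$ distances greater than $\eta_i$. Then $|\cN_0|=1$, and every $f\in\cN_i$ with $i\ge1$ has a parent in $\cN_{i-1}$ within distance $2\eta_i$. Apply Lemma~\ref{lem:pack} to the children of each parent and sum the geometric series over levels. This gives $\ln|\cN_i|=O((n\eps^2/\eta_i)^2)$, so
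\[
\ln(2|\cN_i|)/m=O(\eps^2+\eps^3/\eta_i^2).
\]
Write each member of $\cN_J$ as the root plus a sum of child--parent differences. Applying Fact~\ref{fact:emp} at each level,
\[
\Delta_m(\cN_J)\le m^{-1/2}+\sum_{i=1}^JO\Big(\eps\sqrt{\eta_i}+\frac{\eps^{3/2}}{\sqrt{\eta_i}}+\eps^2+\frac{\eps^3}{\eta_i^2}\Big)=O(\eps).
\]

Let $k:=\lceil L\eps m\rceil\le2L\eps m$. This satisfies the hypotheses of Lemma~\ref{lem:small}, and $2^{-k}\le2^{-1/\eps}\le\eps$. Every $f\in\cF^\circ$ is within distance $64\eps$ of some $g\in\cN_J$. If the sample has no exceptional $k$-tuple, then $|(\hat P_m-P)(f-g)|\le k/m+64\eps$ for all such pairs. Using closure under complement,
\[
\Delta_m(\cF)=\Delta_m(\cF^\circ)\le\Delta_m(\cN_J)+k/m+64\eps+2^{-k}=O(\eps).
\]
Desymmetrization gives $\cR_m(\cF,P)=O(\eps)$.
\end{proof}

\subsection{Matching examples}

We add to the family of small sets some $P$-null sets that a sample from $P$ never detects, but that support hard alternatives. These come from the standard polynomial construction of $r$-wise independence.

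\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix a prime $q\ge100k^2$. Let $W:=\mathbb F_q^{\mathbb N}$, and let $P$ be the uniform product measure on $\cX:=\mathbb F_q\times W$, which has no atoms. A \emph{curve} is a set $\{(z,\sum_{i<r}w_iz^i):z\in\mathbb F_q\}$ with $w_0,\dots,w_{r-1}\in W$. Any $r$ points with distinct first coordinates lie on exactly one curve. Let $\cF_r$ consist of the indicators of sets of size at most $k$, of curves, and of the complements of both.

\textbf{Items 1 and 2.} The image of $\cF_r$ in $L^1(P)$ consists of the two constants. Almost surely, the points of an infinite sample are distinct and no $r+1$ of them lie on a curve. Since $r\le k$, the trace then consists of the patterns with at most $k$ ones or at most $k$ zeros, whatever the value of $r$. Consequently $\cR_m=\frac1m\E\min\{m,\,|\sum_i\sigma_i|+2k\}$, which gives item~2.

Every set of $2k+1$ points is shattered. Suppose some $2k+2$ points were shattered, and take three $(k+1)$-subsets that share $k$ points. Each is cut out by a curve or by the complement of a curve, and two of them in the same way. This gives two distinct curves with $k\ge r$ common points, which is impossible. So the VC dimension is $2k+1$.

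\textbf{Upper bound in item 3.} The tester rejects if two samples coincide or $r+1$ samples lie on a curve. Under $P$ it almost surely accepts. An $\eps$-far $Q$ gives mass greater than $\eps$ to a curve or to a set of size at most $k$. Among $O(r/\eps)$ samples, at least $10r$ fall in that set with probability at least $0.9$. For a curve, this causes rejection. For a set of size at most $k$, the birthday bound gives a collision with probability at least $0.9$, since $r\ge\sqrt k$.

\textbf{Lower bound in item 3.} Let $\Gamma$ be a curve with independent uniform coefficients. The distribution $Q:=(1-2\eps)P+2\eps\,\Unif(\Gamma)$ is always $\eps$-far. Among $n\le r/(400\eps)$ samples, more than $r$ come from the second component with probability at most $1/200$. Otherwise, the samples from that component have distinct first coordinates except with probability $r^2/(2q)\le1/200$. In that case their second coordinates are independent and uniform, by interpolation. Hence $\tv(\E Q^n,P^n)\le0.01$, and $n$ samples do not suffice.
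\end{proof}

\begin{remark}[Finite domains]
Fix $k$, $\eps$ and any sample size $M$. Replacing $W$ by $\mathbb F_q^b$ for large enough $b$ preserves the proof of item~3. It gives families on a finite domain whose traces on $M$ samples agree with probability at least $0.99$.
\end{remark}

\section{Applications to PAC Verification}\label{sec:ver}

We show that distribution-specific verification is equivalent to testing $\tilde P$ against $\cV_{\Theta(\eps)}$, and then apply the preceding results.

\begin{proof}[Proof of Theorem~\ref{thm:ver}]
\textbf{Protocols from testers.} The prover sends a distribution $D'$ with marginal $P$, claimed to equal $D$. Let $M$ be the equal mixture of $D$ and of $D'$ with its labels flipped. The verifier runs the tester of Theorem~\ref{thm:energy} for $\cV_{\eps/6}$, with error $0.1$, on samples from $M$. By \eqref{eq:jensen} this takes $O(N(\cV_{\eps/6}))$ samples. If the tester rejects, so does the verifier. Otherwise the verifier outputs a hypothesis that is $(\eps/3)$-optimal for $D'$.

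If $D'=D$, then $M=\tilde P$, which gives completeness. For soundness, $M$ has marginal $P$ and
\[
\err(f,M)=\tfrac12+\tfrac12\big(\err(f,D)-\err(f,D')\big).
\]
If $M\in\cV_{\eps/6}$, the verifier rejects with probability at least $0.9$. If not, closure under complement gives $|\err(f,D)-\err(f,D')|\le\eps/3$ for all $f\in\cF$, so any output is $\eps$-optimal for $D$.

\textbf{Testers from protocols.} Consider a verifier that uses $s$ samples. We first show that $s=\Omega(1/\eps^2)$. Fix $f\in\cF$, and let $D_\pm$ have marginal $P$ and label $f(x)$ with probability $1/2\pm2\eps$. Both have optimal error $1/2-2\eps$, and $\err(h,D_+)+\err(h,D_-)=1$, so no $h$ is $\eps$-optimal for both. Run with the honest prover for $D_+$, the verifier therefore distinguishes $D_+$ from $D_-$. Since $\KL(D_+\|D_-)=O(\eps^2)$, the bound on $s$ follows.

Now run the verifier on samples from an unknown $D$, with the honest prover for $\tilde P$. Accept if it outputs a hypothesis whose empirical error on $O(1/\eps^2)$ fresh samples is at least $1/2-\eps/2$. If $D=\tilde P$, every hypothesis has error $1/2$, so we accept with probability at least $2/3$. If $D\in\cV_{2\eps}$, then with probability at least $0.9$ the verifier rejects or outputs a hypothesis of error less than $1/2-\eps$. So we reject with probability at least $2/3$. This is a tester for $\cV_{2\eps}$ with $O(s)$ samples, and Theorem~\ref{thm:energy} completes item~1.

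For a testable verifier, the same test rejects every $D$ with $\opt(\cF,D)<1/2-2\eps$, whatever its marginal. Given samples from $Q$, run it on the equal mixture $D$ of $Q$ labeled $1$ and $P$ labeled $0$. Then $D=\tilde P$ when $Q=P$, and in general $\opt(\cF,D)=\frac12-\frac12\dist_\cF(P,Q)$ \cite[Lemma 4.1]{BDF26}. Hence $n^*(\cF,P,4\eps)=O(s)$, and Theorem~\ref{thm:lower} gives item~2.
\end{proof}

\end{document}
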